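\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithmic,algorithm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\S{\mathcal{S}}
\def\1{\mathbf{1}}

\begin{document}

\title{Exactly Optimal Sequential Sampling for Sparse Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how to spend a fixed number of adaptively placed samples in order to find the $s$ out of $n$ components that follow a distribution $P_1$ rather than $P_0$. The procedure, which we call \emph{Boundary Sampling}, ranks the components by likelihood ratio and samples the one of rank $s$ or $s+1$. For symmetric testing problems, including Gaussian shifts and randomly flipped bits, we prove that it is exactly minimax among all adaptive procedures, for every dimension, sparsity and budget. It remains exactly minimax when the signal strengths are unknown and only bounded from below, and it stochastically minimizes the number of mistakes. For Gaussian adaptive sensing with a precision budget, we find the minimax error probability for all $n$ and $s$ through an explicit formula for its Laplace transform. Without symmetry, we find the optimal error exponent and show that Boundary Sampling attains it. This holds for all $n$ and $s$ in the Bernoulli, Poisson and exponential models, and for all sufficiently large $n$ under a mild condition on $P_0$ and $P_1$.
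\end{abstract}

\section{Introduction}
An experimenter who searches many noisy components for a few unusual ones must decide, after each measurement, where to measure next. The standard model for this task has an unknown set $\S\subset\{1,\dots,n\}$ of size $s$. Each measurement of component $i$ is an independent copy of
\begin{equation}\label{eq:model}
Y_i\sim\begin{cases}P_0 & i\notin\S\\ P_1 & i\in\S .\end{cases}
\end{equation}
The aim is to recover $\S$ exactly from $T=mn$ measurements.

Malloy and Nowak \cite{MN} showed that adaptivity changes the scale of this problem. A non-sequential procedure needs $m$ of order $\log n$, whereas $m\approx\log s/D(P_0\|P_1)$ suffices on average for a sequential one. They also proved a matching lower bound for procedures that treat the components separately. Such results give the leading term of the budget as $s\to\infty$, and many different procedures attain it. They leave open which procedure is best for a given $(n,s,T)$, and how small its error probability is. We answer these questions when $T$ is a hard limit on the number of samples.

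\subsection{Main Contributions}
Boundary Sampling keeps the components sorted by likelihood ratio. It always samples either the weakest member of the current top $s$ or the strongest component outside it. We compare it with all procedures, making no coordinate-wise assumption, and prove three results.

\emph{1) The optimal procedure.} If the pair $(P_0,P_1)$ is symmetric, no procedure has a smaller worst-case error probability than Boundary Sampling, for any $n$, $s$ and $T$ (Thm.~\ref{thm:opt}). This remains true over one-sided composite hypotheses. More generally, suppose $k$ components are to be reported. Then sampling at rank $k$ or $k+1$ stochastically maximizes the number of true discoveries when $\S$ is uniformly distributed, for all $s$ and $T$ at once.

\emph{2) The optimal error probability.} In the Gaussian adaptive sensing model of \cite{HCN}, we express the Laplace transform of the minimax probability of recovery as a double integral of elementary functions (Thm.~\ref{thm:gauss}).

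\emph{3) The optimal error exponent.} For pairs that need not be symmetric, we show that the best error probability is $e^{-\beta T+o(T)}$, where $\beta$ solves the scalar equation (\ref{eq:beta}). Boundary Sampling attains $\beta$ for every pair (Thm.~\ref{thm:ach}). The converse (Thm.~\ref{thm:lb}) holds under a sign condition met by the usual models.

\begin{table}[ht]
\caption{Exact support recovery from $T$ adaptive samples}
\centering
\begin{tabular}{l|l|l}
\hline\hline
\emph{distributions} & \emph{range} & \emph{what is determined}\\ \hline
symmetric & all $n,s,T$ & a minimax procedure\\ \hline
Gaussian, adjustable precision & all $n,s,T$ & the minimax error probability\\ \hline
one-signed (Def.~\ref{def:sign}) & all $n,s$ & the optimal error exponent\\ \hline
locally one-signed (Def.~\ref{def:sign}) & $n\ge n_0$, all $s$ & the optimal error exponent\\ \hline
\end{tabular}
\label{table1}
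\end{table}

Table~\ref{table1} lists the scope of each result. The budget in \cite{MN} is imposed in expectation, and we do not claim exact optimality under that constraint. For symmetric pairs, Cor.~\ref{cor:rel} shows that the rate of \cite{MN} is attained under the hard limit as well.

\subsection{Motivation}
The applications described in \cite{MN} often come with hard limits. A biological screen has a fixed number of wells, a telescope has a fixed allotment of time, and a radio must find free bands before its sensing window closes. The asymptotic parameter in these problems is also not large. The gene screen discussed in \cite{MN} has $s\approx100$, so $\log s\approx4.6$, and terms that a first-order theory ignores can account for much of the budget.

In addition, $s$ is seldom known. What is known is the number $k$ of candidates that can be followed up. Thm.~\ref{thm:opt} shows that the best design for producing such a list depends on neither $s$ nor $T$.

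\subsection{Related Work}
The closest earlier result is due to Casta\~n\'on \cite{Castanon}. He considered a Bayesian searcher who names a single location after a fixed number of measurements. Under a symmetry condition, he proved that measuring either of the two most probable locations is optimal. The recent paper \cite{Scan} proves the corresponding statement for one drifting Brownian motion among several. Thus the Bayesian part of Thm.~\ref{thm:opt} with $k=s=1$ is known, and we take the symmetry condition from \cite{Castanon}. Exchanging two successive samples in a backward induction, as we do, is also a classical device. The new points are the recovery of an entire support, the optimality of the whole distribution of the number of mistakes, and the composite hypotheses. The last of these rests on an identity that holds for each fixed $\S$, and not only on average over a prior. Minimizing the expected search time is a different problem, for which measuring the most probable location can be suboptimal \cite{ERZ}.

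For general $s$, the optimality results we know are asymptotic or hold up to constants. Distilled Sensing \cite{HCN} and Sequential Thresholding \cite{MN} give upper bounds, and Castro \cite{Castro} gives Gaussian lower bounds for unrestricted procedures. Sampling near rank $s$ is itself a familiar idea. Rules of this kind are first-order optimal in expected sample size as the error probability vanishes \cite{CZ,TF}, and the LUCB algorithm \cite{LUCB} uses a similar rule with confidence bounds.

Problem (\ref{eq:model}) is an instance of Chernoff's sequential design of experiments \cite{Chernoff}. With a fixed sample size, the optimal error exponent is known for two hypotheses \cite{Hayashi,NAV}, and for formulations that allow an inconclusive decision \cite{KNM}. For three or more hypotheses and a forced decision, Nitinawarat, Atia and Veeravalli \cite{NAV} gave upper and lower bounds and left the exponent open. Cor.~\ref{cor:exp} determines it for (\ref{eq:model}) under the sign condition. The two-phase change of measure in our converse is inspired by Berlekamp's analysis of feedback codes with few messages \cite{Berlekamp}.

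\subsection{Organization}
Sec.~\ref{sec:form} gives the definitions, and Sec.~\ref{sec:limits} states the lower bound for general distributions. Sec.~\ref{sec:BS} presents Boundary Sampling and its optimality properties. Sec.~\ref{sec:gauss} evaluates the minimax error in Gaussian noise. The theorems are proved in the appendices.

\section{Problem Formulation}\label{sec:form}
Throughout, $1\le s\le n-1$, and $P_0\ne P_1$ are mutually absolutely continuous. The log-likelihood ratio of one sample is $\xi=\log\frac{dP_1}{dP_0}(Y)$. We write $\E_0$ and $\E_1$ for expectation over one sample.

\begin{definition}\emph{Sequential procedure with budget $T$.}
At each time $t=1,\dots,T$ the procedure selects a component and observes a fresh sample of it. It then outputs a set $\hat\S$. Each selection, and the output, may depend on all earlier samples and on independent randomization.
\end{definition}

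Let $\P_\S$ be the law of the experiment under (\ref{eq:model}). The error probability of a procedure is
\[
\P_e=\max_{|\S|=s}\P_\S(\hat\S\ne\S),
\]
and $\P_e^*(n,s,T)$ is its infimum over all procedures. The \emph{score} $X_i(t)$ is the sum of $\xi$ over the samples of component $i$ taken up to time $t$. The ordered scores are $X_{(1)}(t)\ge\dots\ge X_{(n)}(t)$. For every procedure and every set $\S$, on the history up to time $t$,
\begin{equation}\label{eq:LR}
\frac{d\P_\S}{d\P_\emptyset}=\exp\Big(\sum_{i\in\S}X_i(t)\Big).
\end{equation}

\begin{definition}\emph{Symmetric pair.}
The law of $\xi$ under $P_1$ equals the law of $-\xi$ under $P_0$.
\end{definition}
Any two shifts of a positive even density form a symmetric pair. This covers Gaussian, Laplace and Cauchy noise. The pair $\mathrm{Bernoulli}(\epsilon)$, $\mathrm{Bernoulli}(1-\epsilon)$, which is the noisy query model of \cite{FRPU}, is also symmetric.

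\begin{definition}\emph{One-sided configuration with support $\S$.}
Component $i$ has its own distribution $Q_i$. For $i\in\S$, $\xi$ is stochastically at least as large under $Q_i$ as under $P_1$. For $i\notin\S$, it is stochastically at most as large under $Q_i$ as under $P_0$.
\end{definition}
In a monotone likelihood ratio family, this allows arbitrary parameters above that of $P_1$ on $\S$, and arbitrary parameters below that of $P_0$ elsewhere.

Error exponents are expressed through the function
\[
\psi(u)=-\log\E_0e^{u\xi},\qquad 0\le u\le1 .
\]
It is continuous and strictly concave, and it vanishes at both endpoints. For $0\le\beta\le\max\psi$, let $\theta_0$ be the smallest root of $\psi(u)=\beta$ and $\theta_1$ the smallest root of $\psi(1-u)=\beta$. Both increase continuously and strictly from zero, and they sum to one at $\beta=\max\psi$. Hence exactly one $\beta=\beta(n,s)$ satisfies
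\begin{equation}\label{eq:beta}
\max\{(n-s)\theta_0,\;s\theta_1\}+\min\{\theta_0,\theta_1\}=1 .
\end{equation}
From now on $\beta$, $\theta_0$ and $\theta_1$ denote this solution.

\begin{definition}\label{def:sign}\emph{One-signed pair.}
The function $\Delta(u)=\psi(u)-\psi(1-u)$ is nonnegative throughout $[0,1/2]$ or nonpositive throughout $[0,1/2]$. The pair is \emph{locally one-signed} if this holds on some interval $[0,u_0]$ with $u_0>0$.
\end{definition}
Symmetric pairs have $\Delta=0$. In a one-parameter exponential family whose variance is monotone in the parameter, $\Delta''$ has one sign on $[0,1/2]$. Since $\Delta(0)=\Delta(1/2)=0$, every pair from such a family is one-signed. This covers the Poisson and exponential families and Gaussians with unknown variance. The same argument covers all Bernoulli pairs, whose variance decreases with the absolute value of the natural parameter.

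A pair is locally one-signed whenever $D(P_0\|P_1)\ne D(P_1\|P_0)$. It is also locally one-signed whenever $\E_0e^{u\xi}$ is finite on a neighborhood of $[0,1]$, because $\Delta$ is then analytic at zero. This includes every pair on a finite alphabet.

\section{Limits of Reliable Recovery}\label{sec:limits}
Define the tilted laws $dP_u=e^{u\xi+\psi(u)}dP_0$ for $0\le u\le1$, and put $\rho^2=\sup_u\int\xi^2dP_u$. This is finite if $\xi$ has finite variance under $P_0$ and $P_1$.

\begin{thm}\label{thm:lb}\emph{Limitations of sequential procedures.}
Assume $\rho<\infty$. If the pair is one-signed, then for all $n$, $s$ and $T$,
\[
\P_e^*(n,s,T)\ge\frac1n\exp\big(-\beta(T+1)-2\rho\sqrt T\big).
\]
If the pair is locally one-signed, the same bound holds for all $s$ and $T$ once $n\ge n_0(P_0,P_1)$.
\end{thm}
\begin{proof}See Appendix~\ref{app:lb}.\end{proof}

The two terms in (\ref{eq:beta}) correspond to two phases of a misleading sequence of observations. In the sparse case, one signal and the $n-s$ null components first look alike and drift downward together. Then, at a time chosen in response to the procedure, the gap between the two best candidates begins to close, so that the budget ends with both still plausible.

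\section{Boundary Sampling}\label{sec:BS}
\subsection{Details of Boundary Sampling}
The procedure, given in Alg.~\ref{alg:BS}, takes the size $k$ of the list to be reported. For exact recovery, $k=s$. We call the components of rank $k$ and $k+1$ the \emph{boundary components}. The choice between them may depend on the past in any way.

\begin{algorithm}[h]
\caption{Boundary Sampling}\label{alg:BS}
\begin{algorithmic}
\STATE input: list size $k\in\{1,\dots,n-1\}$
\STATE initialize: set all scores to zero, and draw a uniformly random priority order on $\{1,\dots,n\}$
\FOR{$t=1,\dots,T$}
\STATE \textbf{rank}: sort the components by decreasing score, breaking ties by priority
\STATE \textbf{measure}: sample the component of rank $k$ or of rank $k+1$, and add $\xi$ to its score
\ENDFOR
\STATE output: the $k$ highest ranked components
\end{algorithmic}
\end{algorithm}

\subsection{Implementation}
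With two heaps, each step takes $O(\log n)$ operations. After one boundary component is sampled, the other is still a boundary component, so the two can also be measured in parallel.

In Gaussian noise the ranking is by $\sum_j(Y_{i,j}-\mu/2)$, where $\mu$ is the smallest signal strength of interest. Unlike Sequential Thresholding, the procedure needs this value. For flipped bits the ranking is by the number of ones minus the number of zeros, so one procedure serves for every flip probability below $1/2$.

\subsection{Ability of Boundary Sampling}
The following theorem is the main result of the paper.

\begin{thm}\label{thm:opt}\emph{Exact optimality of Boundary Sampling.}
Let the pair be symmetric, and let $1\le k,s\le n-1$, $r\ge1$ and $T\ge0$. There is a number $p=p(n,s,k,r,T)$ with the following properties.
\begin{enumerate}
\item[(i)] Every sequential procedure with budget $T$ that outputs $k$ components satisfies
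\[
\binom ns^{-1}\sum_{|\S|=s}\P_\S\big(|\hat\S\cap\S|\ge r\big)\le p .
\]
\item[(ii)] For every $\S$ of size $s$, Boundary Sampling has $\P_\S(|\hat\S\cap\S|\ge r)=p$, however it chooses between the boundary components.
\item[(iii)] Under every one-sided configuration with a support $\S$ of size $s$, Boundary Sampling achieves $|\hat\S\cap\S|\ge r$ with probability at least $p$.
\end{enumerate}
\end{thm}
\begin{proof}See Appendix~\ref{app:opt}.\end{proof}

\begin{cor}\label{cor:minimax}\emph{Minimax recovery.}
For a symmetric pair and all $n$, $s$ and $T$, Boundary Sampling with $k=s$ has $\P_e=\P_e^*(n,s,T)$. It is also minimax over all one-sided configurations with support of size $s$, with the same minimax error.
\end{cor}
\begin{proof}
Take $r=k=s$. Outputs of any other size are always wrong, and the worst-case error is at least the average error.
\end{proof}

Boundary Sampling therefore inherits every worst-case guarantee that any procedure achieves with the same budget. In particular it attains the rate of \cite{MN}, with no thresholds to tune.

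\begin{cor}\label{cor:rel}\emph{Reliability in high dimensions.}
Let the pair be symmetric with $D=D(P_0\|P_1)<\infty$, and fix $\epsilon>0$. If $s\to\infty$ and $T\ge(1+\epsilon)\,n\log s/D$, then Boundary Sampling with $k=s$ has $\P_e\to0$.
\end{cor}
\begin{proof}
As in \cite{MN}, run a sequential probability ratio test on each component, with score thresholds $-(1+\epsilon/2)\log s$ and $(1+\epsilon/2)\log n$. The probability of any wrong decision is at most $s^{-\epsilon/2}+n^{-\epsilon/2}$. Each test ends no later than the first passage of its correct threshold. That passage time, divided by the magnitude of the threshold, converges in $L^1$ to $1/D$ \cite[Ch.~3]{Gut}. Since $(n-s)\log s+s\log n\le n\log s+n$, all tests finish within $T$ samples with probability tending to one. Truncate at $T$ and apply Cor.~\ref{cor:minimax}.
\end{proof}

Without symmetry, the two boundary components are no longer interchangeable. Take $n=T=2$, $k=s=1$, $P_0=\mathrm{Bernoulli}(\epsilon)$ and $P_1=\mathrm{Bernoulli}(1/2)$. As $\epsilon\to0$, the error tends to $1/4$ if rank one is always sampled, and to $1/8$ if rank two is always sampled. The next theorem says which side of the boundary to use.

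\begin{thm}\label{thm:ach}\emph{Finite sample performance for general distributions.}
For any pair, run Boundary Sampling with $k=s$. Always sample rank $s$ if $\theta_0\le\theta_1$, and always sample rank $s+1$ otherwise. Then
\[
\P_e\le n^2(T+1)^{n+1}e^{-\beta(T-n)} .
\]
The same bound holds under every one-sided configuration with support of size $s$.
\end{thm}
\begin{proof}See Appendix~\ref{app:ach}.\end{proof}

\begin{cor}\label{cor:exp}\emph{The optimal error exponent.}
Under the assumptions of Thm.~\ref{thm:lb},
\[
\lim_{T\to\infty}-\frac1T\log\P_e^*(n,s,T)=\beta(n,s).
\]
For a symmetric pair and $s\le n/2$, the limit is $\psi\big(1/(n-s+1)\big)$.
\end{cor}
\begin{proof}
Combine Thms.~\ref{thm:lb} and \ref{thm:ach}. For a symmetric pair $\theta_0=\theta_1$.
\end{proof}

For $n=2$, equation (\ref{eq:beta}) gives the Chernoff information, in agreement with \cite{Hayashi,NAV}. For flipped bits with $n=3$, it gives Berlekamp's zero-rate feedback exponent \cite{Berlekamp}. As $s/n\to0$ it gives $n\beta\to D(P_0\|P_1)$, the constant in \cite{MN}.

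For a Gaussian shift $\mu$ with unit variance and $s\le n/2$, the exponent is $\mu^2(n-s)/(2(n-s+1)^2)$, whereas equal allocation gives $\mu^2/(4n)$. In large problems, adaptivity thus multiplies the exponent by about two when $s\ll n$ and by about four when $s=n/2$.

\section{The Minimax Error in Gaussian Noise}\label{sec:gauss}
In the adaptive sensing model of \cite{HCN}, each measurement selects a component $i$ and a precision $\gamma>0$, and returns a sample of $\mathcal N(\mu_i,1/\gamma)$. Both selections may depend on the past. We allow any almost surely finite number of measurements whose precisions sum to at most $T$. The means satisfy $\mu_i\ge\mu>0$ on a set $\S$ of size $s$, and $\mu_i=0$ elsewhere.

\begin{thm}\label{thm:gauss}\emph{Exact limits of Gaussian adaptive sensing.}
For $T>0$, the supremum over all procedures of the worst-case probability that $\hat\S=\S$ equals $F(\mu^2T)$. Here $F$ is the distribution function of the measure on $[0,\infty)$ determined by
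\begin{equation}\label{eq:laplace}
\int_{[0,\infty)}e^{-\lambda\tau}\,dF(\tau)=\binom ns^{-1}+2\kappa s(n-s)\int_0^\infty\!\!\int_0^\infty
e^{\kappa[(s-1)x+(n-s-1)y]}\,\frac{\sinh^{n-s}x\;\sinh^sy}{\sinh^{n+1}(x+y)}\,dx\,dy
\end{equation}
for $\lambda>0$, where $\kappa=(1+8\lambda)^{-1/2}$. Boundary Sampling with measurements of equal precision $h$ approaches this value as $h\to0$.
\end{thm}
\begin{proof}See Appendix~\ref{app:gauss}.\end{proof}

The first term in (\ref{eq:laplace}) is the success probability of a blind guess. For $s=1$ the right side reduces to $(1+\kappa)/(n-(n-2)\kappa)$. For $n=2$ this inverts to the familiar value $F(\tau)=\P(\mathcal N(0,1)\le\sqrt\tau/2)$.

\section{Conclusion}
Under a hard budget and symmetric noise, sequential support recovery has an exact solution, which is to sample at the boundary of the current estimate. For the usual asymmetric models, the same rule applied on the correct side of the boundary attains the optimal error exponent. We have not found an exactly optimal procedure for asymmetric pairs, and we do not know the exponent when the sign condition of Thm.~\ref{thm:lb} fails.

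\appendices

\section{Proof of Theorem~\ref{thm:lb}}\label{app:lb}
\begin{proof}
Put $\eta=\min\{\theta_0,\theta_1\}$. By (\ref{eq:beta}), $0<\eta\le\min\{1/2,\,2/n\}$.

\emph{Step 1: a supporting line.} We claim that for some $v\ge0$,
\begin{equation}\label{eq:line}
\max\{\psi(u),\psi(1-u)\}\le\ell(u):=\beta+v(u-\eta),\qquad0\le u\le1 .
\end{equation}
Name the two functions on the left $f$ and $g$ so that $f\ge g$ on $[0,u_0]$, with $u_0=1/2$ for a one-signed pair. Taking $n_0$ large in the local case, we have $\eta\le u_0$. Since $\eta$ is the first point at which $\max\{f,g\}$ reaches $\beta$, we have $f(\eta)=\beta$ and $v:=f'(\eta)\ge0$. The tangent line $\ell$ dominates $f$ everywhere, so it dominates $g$ on $[0,u_0]$. Also $\ell(0)=\beta-v\eta\ge0$.

Now let $u\ge u_0$. For a one-signed pair, $g(u)=f(1-u)\le\ell(1-u)\le\ell(u)$. In the local case, strict concavity gives $v\ge f(u_0)/u_0$ when $n_0$ is large. Then $g(u)\le u\,g(u_0)/u_0\le vu\le\ell(u)$. This proves (\ref{eq:line}).

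\emph{Step 2: reduction to one signal.} Exchanging $P_0$ with $P_1$ and $\S$ with its complement preserves $\beta$, $\rho$ and (\ref{eq:line}). We may therefore assume
\begin{equation}\label{eq:active}
(n-s)\theta_0+\eta=1 .
\end{equation}
Fix $s-1$ components to be in the support and simulate their samples. Any procedure then yields one that locates a single signal among $N=n-s+1$ components, with no larger error. Pad it to use exactly $T$ samples. Its output is wrong for at least one of the two highest scoring candidates, so (\ref{eq:LR}) gives
\begin{equation}\label{eq:second}
\P_e\ge\frac1N\sum_{l=1}^N\P_{\{l\}}(\hat\S\ne\{l\})\ge\frac1N\,\E_\emptyset\,e^{X_{(2)}(T)} .
\end{equation}

\emph{Step 3: a change of measure.} The mean of $\xi$ under $P_u$ is $-\psi'(u)$. Let $u_1$ maximize $\psi(u)-vu$ and let $u_2$ maximize $\psi(1-u)-vu$ on $[0,1]$. Each maximizer is either a stationary point, or zero with a nonpositive derivative there. Together with (\ref{eq:line}), this gives
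\begin{equation}\label{eq:tilts}
\begin{aligned}
\textstyle\int\xi\,dP_{u_1}&\ge-v, & D(P_{u_1}\|P_0)&=\psi(u_1)-vu_1\le\beta-v\eta,\\
\textstyle\int\xi\,dP_{1-u_2}&\le v, & D(P_{1-u_2}\|P_1)&=\psi(1-u_2)-vu_2\le\beta-v\eta .
\end{aligned}
\end{equation}
Define the stopping time
\[
\sigma=\min\{t\ge0:\ X_{(1)}(t)-X_{(2)}(t)\ge v(T-t)\}\le T .
\]
Let $i$ and $j$ be the components ranked first and second at time $\sigma$. Let $\Q$ be the law of the experiment when samples are generated as follows. The first $\sigma$ samples have law $P_{\theta_0}$. After that, samples of $i$ have law $P_{u_1}$, samples of $j$ have law $P_{1-u_2}$, and all others have law $P_0$.

Let $\Lambda_t$ be the log-likelihood ratio of $\Q$ to $\P_\emptyset$ up to time $t$. Since $X_{(2)}\ge\min\{X_i,X_j\}$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
-\log\E_\emptyset\,e^{X_{(2)}(T)}\le\E_\Q[\Lambda_T-X_j(T)]+\E_\Q\big(X_j(T)-X_i(T)\big)^+ .
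\end{equation}

\emph{Step 4: bounding the two terms.} At time $\sigma$, $X_j-X_i\le-v(T-\sigma)$. By (\ref{eq:tilts}), each later increment of $X_j-X_i$ has conditional mean at most $v$. So $X_j(T)-X_i(T)$ is bounded above by a sum of martingale differences with total variance at most $\rho^2T$. The last term of (\ref{eq:jensen}) is therefore at most $\rho\sqrt T$.

Next, $\Lambda_\sigma=\beta\sigma+\theta_0\sum_lX_l(\sigma)$. Each later increment of $\Lambda-X_j$ has conditional mean $D(P_{u_1}\|P_0)$, $D(P_{1-u_2}\|P_1)$ or zero, and all three are at most $\beta-v\eta$. Thus
\begin{equation}\label{eq:cost}
\E_\Q[\Lambda_T-X_j(T)]\le\beta T+\E_\Q\Big[\theta_0\sum_lX_l(\sigma)-X_j(\sigma)-\eta v(T-\sigma)\Big].
\end{equation}
By (\ref{eq:active}), $\theta_0\sum_lX_l(\sigma)\le\theta_0X_i(\sigma)+(1-\eta)X_j(\sigma)$. Let $\xi^*$ be the largest $|\xi|$ observed. One sample changes $X_{(1)}-X_{(2)}$ by at most $\xi^*$, so the minimality of $\sigma$ gives
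\[
v(T-\sigma)\ge X_i(\sigma)-X_j(\sigma)-v-\xi^* .
\]
The bracket on the right of (\ref{eq:cost}) is therefore at most $(\theta_0-\eta)X_i(\sigma)+\eta v+\eta\xi^*$.

Here $\eta v\le\beta$ and $\E_\Q\xi^*\le\rho\sqrt T$. Since $\psi'(\theta_0)\ge0$, the increments up to time $\sigma$ have nonpositive mean. The inequality $((x+\xi)^+)^2\le(x^++\xi)^2$ then shows that $\sum_l(X_l(t)^+)^2-\rho^2t$ is a supermartingale up to time $\sigma$. Hence $\E_\Q X_i(\sigma)\le\rho\sqrt T$.

Altogether, the right side of (\ref{eq:jensen}) is at most $\beta(T+1)+(1+\theta_0)\rho\sqrt T$. With (\ref{eq:second}), this proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
\begin{proof}
Fix a priority order, so that every score vector $x\in\mathbb R^n$ determines a strict ranking. Let $H(x)$ be the set of the top $k$ components, and let $a(x)$ and $b(x)$ be those of rank $k$ and $k+1$. For a component $j$, let $c_j(x)$ be the component of rank $k$ after $j$ is deleted. Then $c_j(x)$ does not depend on $x_j$, and it is always a boundary component:
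\begin{equation}\label{eq:interlace}
c_j(x)=\begin{cases}b(x)&j\in H(x)\\ a(x)&j\notin H(x).\end{cases}
\end{equation}
Moreover, $H(x)$ consists of the top $k-1$ components other than $j$, together with the higher ranked of $j$ and $c_j(x)$.

Let $R_j^\S f(x)$ be the expected value of $f$ after $\xi$ is added to $x_j$, where $\xi$ is drawn under $P_1$ if $j\in\S$ and under $P_0$ otherwise. For fixed $\S$ these operators commute, by Fubini's theorem. Define
\[
p_0^\S(x)=\1\{|H(x)\cap\S|\ge r\},\qquad p_t^\S(x)=R^\S_{a(x)}p^\S_{t-1}(x).
\]

\emph{Step 1: the boundary components are interchangeable.} We show that for every $\S$, every $x$ and every $t\ge1$,
\begin{equation}\label{eq:either}
p_t^\S(x)=R^\S_{a(x)}p^\S_{t-1}(x)=R^\S_{b(x)}p^\S_{t-1}(x).
\end{equation}
Write $a=a(x)$, $b=b(x)$ and $H=H(x)$, and first let $t=1$. Whichever of $a$ and $b$ is sampled, the new top set is $H$ if $a$ still outranks $b$, and $H\cup\{b\}\setminus\{a\}$ otherwise. If both or neither of $a,b$ belong to $\S$, the overlap with $\S$ does not change. If exactly one belongs to $\S$, symmetry implies that the change in $x_a-x_b$ has the same law for the two choices. This proves (\ref{eq:either}) for $t=1$.

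Assume (\ref{eq:either}) for $t$. By (\ref{eq:interlace}), $b$ remains a boundary component however $x_a$ is changed. So $p_t^\S=R_b^\S p_{t-1}^\S$ on the whole line through $x$ in direction $a$. The same holds with $a$ and $b$ exchanged. Hence
\[
R_a^\S p_t^\S(x)=R_a^\S R_b^\S p_{t-1}^\S(x)=R_b^\S R_a^\S p_{t-1}^\S(x)=R_b^\S p_t^\S(x),
\]
which is (\ref{eq:either}) for $t+1$.

It follows that $p^\S_{T-t}(X(t))$ is a $\P_\S$-martingale for every version of Boundary Sampling. Given the priority order, the success probability is therefore $p_T^\S(0)$. Let $p$ be its average over the priority order. By relabeling, $p$ is the same for all $\S$ of size $s$. This proves (ii).

\emph{Step 2: monotonicity.} We claim that $p_t^\S$ is nondecreasing in $x_j$ for $j\in\S$, and nonincreasing in $x_j$ for $j\notin\S$. For $t=0$, increasing $x_j$ can change $H(x)$ only by putting $j$ in place of $c_j(x)$, so the claim holds. For $t\ge1$, (\ref{eq:interlace}) and (\ref{eq:either}) give
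\[
p_t^\S(x)=R^\S_{c_j(x)}p^\S_{t-1}(x).
\]
The index $c_j(x)$ does not depend on $x_j$, so the claim follows by induction.

Under a one-sided configuration, the conditional mean of $p^\S_{T-t-1}(X(t+1))$ is consequently at least its value under (\ref{eq:model}). Thus $p^\S_{T-t}(X(t))$ is a submartingale, and (iii) follows.

\emph{Step 3: optimality for one sample.} Put $L_i=e^{x_i}$, $L^\S=\prod_{i\in\S}L_i$ and $R_j=R_j^\emptyset$. For a set $H$ of size $k$, define
\[
\Phi_H(x)=\sum_{|\S|=s}L^\S\,\1\{|H\cap\S|\ge r\},\qquad V_t(x)=\sum_{|\S|=s}L^\S p_t^\S(x).
\]
Then $V_0(x)=\Phi_{H(x)}(x)$. Since $R_j(L^\S f)=L^\S R_j^\S f$, we have $R_j\Phi_H=\Phi_H$, and (\ref{eq:either}) gives
\begin{equation}\label{eq:Veither}
V_t(x)=R_{a(x)}V_{t-1}(x)=R_{b(x)}V_{t-1}(x).
\end{equation}
Let $e_d(I)$ be the elementary symmetric polynomial of degree $d$ in $(L_i)_{i\in I}$, with $e_d=0$ for $d<0$. Take $i\in H$ and $l\notin H$. Pair each $\S$ that contains $i$ but not $l$ with the set obtained by exchanging them. This gives
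\begin{equation}\label{eq:swap}
\Phi_{H\cup\{l\}\setminus\{i\}}-\Phi_H=(L_l-L_i)\,C_{il},\qquad C_{il}=e_{r-1}(H\setminus\{i\})\;e_{s-r}(H^c\setminus\{l\})\ge0 .
\end{equation}
Repeated exchanges show that $\Phi_H\le V_0$ for every $H$ of size $k$.

Now take $H=H(x)$, $a=a(x)$ and $b=b(x)$. By (\ref{eq:interlace}) and (\ref{eq:swap}),
\begin{equation}\label{eq:gain}
R_jV_0(x)-V_0(x)=\begin{cases}C_{jb}\;\E_0(L_b-L_je^\xi)^+&j\in H\\[2pt] L_jC_{aj}\;\E_0(e^\xi-L_a/L_j)^+&j\notin H.\end{cases}
\end{equation}
For $j\in H$ we have $L_j\ge L_a$, so both $C_{jb}$ and the expectation are largest at $j=a$. For $j\notin H$ we have $L_j\le L_b$, so the expectation is largest at $j=b$. The factor $L_jC_{aj}$ is also largest at $j=b$, because for $j\ne b$ and every $d$,
\[
L_b\,e_d(H^c\setminus\{b\})-L_j\,e_d(H^c\setminus\{j\})=(L_b-L_j)\,e_d(H^c\setminus\{b,j\})\ge0 .
\]
With (\ref{eq:Veither}), this proves $R_jV_0\le V_1$ for every $j$.

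\emph{Step 4: optimality for every budget.} Suppose $R_jV_{t-1}\le V_t$ everywhere. Fix $x$ and let $c=c_j(x)$. This is a boundary component on the whole line through $x$ in direction $j$, so (\ref{eq:Veither}) gives
\[
R_jV_t(x)=R_jR_cV_{t-1}(x)=R_cR_jV_{t-1}(x)\le R_cV_t(x)=V_{t+1}(x).
\]
By induction, $R_jV_{t-1}\le V_t$ for all $j$ and $t$. Hence $V_{T-t}(X(t))$ is a $\P_\emptyset$-supermartingale for every procedure. By (\ref{eq:LR}),
\[
\sum_{|\S|=s}\P_\S(|\hat\S\cap\S|\ge r)=\E_\emptyset\Phi_{\hat\S}(X(T))\le\E_\emptyset V_0(X(T))\le V_T(0)=\sum_{|\S|=s}p_T^\S(0).
\]
Averaging the right side over the priority order proves (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}
\begin{proof}
Exchanging $P_0$ with $P_1$ and $\S$ with its complement reverses the ranking and exchanges the two cases. So assume $\theta_0\le\theta_1$. Then (\ref{eq:beta}) gives
\begin{equation}\label{eq:two}
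(n-s+1)\theta_0\le1,\qquad\theta_0+s\theta_1\le1 .
\end{equation}
Draw all samples in advance, and let $Z_l(q)$ be the score of component $l$ after its first $q$ samples. Put
\[
A=\max_{0\le t\le T}X_{(s)}(t)\ge0,\qquad B=\min_{0\le t\le T}X_{(s)}(t)\le0 .
\]
A component is sampled only when its score lies in $[B,A]$. No step touches the current bottom $n-s$ components, so $X_{(s+1)}(t)$ is nonincreasing. In particular, $X_{(s+1)}(T)\le B$.

Suppose $\hat\S\ne\S$, and choose $i\in\S\setminus\hat\S$. Let $q_i$ be its total number of samples, so that $Z_i(q_i)\le B$. For $l\ne i$, let $q_l$ be one less than the total number of samples of $l$, or zero if $l$ was never sampled. Then $Z_l(q_l)\in[B,A]$.

At a time when $X_{(s)}=A$, at least $s$ scores are at least $A$. One of them belongs to a component $j\notin\S\setminus\{i\}$. Let $q$ be the number of samples of $j$ at that time, so that $Z_j(q)\ge A$. If $q_j<q$, which can happen only for $j\notin\S$, increase $q_j$ to $q$. This preserves $Z_j(q_j)\ge B$. Define
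\[
W=\theta_0\sum_{l\notin\S}Z_l(q_l)-\theta_1\sum_{l\in\S\setminus\{i\}}Z_l(q_l)-(1-\theta_0)Z_i(q_i)+(1-\theta_0-\theta_1)Z_j(q).
\]
By the preceding bounds and (\ref{eq:two}),
\[
W\ge\big((n-s+1)\theta_0-1\big)B+(1-\theta_0-s\theta_1)A\ge0 .
\]

Now fix one of the at most $n^2(T+1)^{n+1}$ possible values of $(i,j,q,q_1,\dots,q_n)$. Then $W$ is a sum of $\sum_lq_l\ge T-n$ independent terms. A sample from outside $\S$ contributes $u\xi$, and a sample from $\S$ contributes $(u-1)\xi$, where in each case $u\in\{\theta_0,1-\theta_1\}$. For these values of $u$,
\[
\E_0e^{u\xi}=\E_1e^{(u-1)\xi}=e^{-\beta}.
\]
Under a one-sided configuration these expectations can only decrease. Markov's inequality bounds the probability that $W\ge0$ by $e^{-\beta(T-n)}$, and a union bound completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
\begin{proof}
Rescale so that $\mu=1$ and the budget is $\tau=\mu^2T$. Put $N=n-s+1$. Consider Boundary Sampling with precision $h\le1$, always sampling rank $s$. Let $F_h(\tau)$ be its probability of exact recovery after $\lfloor\tau/h\rfloor$ samples, when the nonzero means equal one. Let $G(t)$ be the set of the top $s-1$ components at time $t$. As in Appendix~\ref{app:ach}, $X_{(s+1)}$ is nonincreasing. Similarly, $X_{(s-1)}$ is nondecreasing when $s\ge2$.

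\emph{Step 1: an identity for $F_h$.} Use the notation of Appendix~\ref{app:opt} with $r=k=s$. The success probability after $t$ samples is $\binom ns^{-1}\E_\emptyset V_0(X(t))$. By (\ref{eq:gain}), its increment at step $t$ is
\[
\binom ns^{-1}\E_\emptyset\Big[\exp\Big(\sum_{l\in G(t-1)}X_l(t)\Big)\big(e^{x_b}-e^{x_a'}\big)^+\Big].
\]
Here $x_b=X_{(s+1)}(t-1)\le0$, and $x_a'$ is the new score of the sampled component. Write
\[
\big(e^{x_b}-e^{x_a'}\big)^+=\int_0^\infty\1\{x_a'\le-z<x_b\}\,e^{-z}\,dz .
\]
Fix $z>0$. While fewer than $n-s$ scores are at or below $-z$, we have $x_b>-z$, and none of those components is sampled. Once there are $n-s$ such scores, $x_b\le-z$ forever. The indicator is therefore one exactly at the times $t_1<\dots<t_{n-s}$, where $t_q$ is the first time that $q$ scores are at or below $-z$. These steps leave $G$ unchanged.

Sum over the possible values $J$ of $G(t_q)$, and apply (\ref{eq:LR}) with $J$ in place of $\S$. By relabeling, all $\binom n{s-1}=\frac sN\binom ns$ values contribute equally. For any fixed $J$ of size $s-1$ we obtain
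\begin{equation}\label{eq:discrete}
\int_{[0,\infty)}e^{-\lambda\tau}dF_h(\tau)=\binom ns^{-1}+\frac sN\sum_{q=1}^{n-s}\int_0^\infty e^{-z}\,\E_J\big[e^{-\lambda ht_q};\,G(t_q)=J\big]\,dz .
\end{equation}

\emph{Step 2: the limit as $h\to0$.} Under $\P_J$, realize the scores by reading independent Brownian motions $Z_l$ at multiples of $h$. They have unit variance, drift $1/2$ for $l\in J$, and drift $-1/2$ otherwise. Let $\sigma_l\le\infty$ be the hitting time of $-z$, and let $M_l$ be the supremum of $Z_l$ before $\sigma_l$. Almost surely, at most $s-1$ of the $M_l$ are infinite and the finite ones are distinct.

Let $A^*$ be the $s$th largest of the $M_l$, and let $G^*$ index the $s-1$ larger ones. Let $\zeta_l$ be the hitting time of $A^*$ for $l\in G^*$, and let $\zeta_l=\sigma_l$ otherwise. We claim that for each $q$, almost surely,
\begin{equation}\label{eq:conv}
G(t_q)=G^*\ \text{ for all small }h,\qquad ht_q\to\sum_l\zeta_l .
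\end{equation}
We use the fact that a Brownian motion almost surely crosses an independent level immediately after first hitting it. For $Z_l$ this applies to $-z$ and to each finite $M_{l'}$ with $l'\ne l$.

Put $A_h=\max_{t\le t_q}X_{(s)}(t)$. Then $A_h\le\max_{l\notin J}\sup Z_l<\infty$. Before $t_q$, only components with scores in $(-z,A_h]$ are sampled. Every path tends to $\pm\infty$, so the paths are read on a bounded time interval that does not depend on $h$. In particular $t_q<\infty$, and the largest increment $\epsilon_h$ read by time $t_q$ tends to zero.

At step $t_q$ the component of rank $s$ drops to $-z$ or below. Hence all $N$ components outside $G(t_q)$ then have scores within $\epsilon_h$ of $-z$. Those in $G(t_q)$ have scores at least $A_h$.

Given any sequence $h\to0$, pass to a subsequence along which $G(t_q)=G$ is constant, $A_h\to A$, and the time up to which each $Z_l$ has been read converges to some $\zeta_l'$. Each path lies in $[-z,A]$ on $[0,\zeta_l']$. For $l\notin G$ it ends at $-z$, so $\zeta_l'=\sigma_l$ and $M_l\le A$. For $l\in G$ it ends at $A$, so $M_l\ge A$. When $X_{(s)}$ was equal to $A_h$, some component outside $G$ had score at least $A_h$. Thus $\max_{l\notin G}M_l=A$. It follows that $G=G^*$ and $A=A^*$, and then that $\zeta_l'=\zeta_l$ for every $l$. This proves (\ref{eq:conv}).

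\emph{Step 3: evaluation.} Let $\nu=\sqrt{2\lambda+1/4}=1/(2\kappa)$. The two-sided exit formulas for Brownian motion with drift \cite{BS} give
\[
U_1(A)=e^{A/2}\frac{\sinh\nu z}{\sinh\nu(A+z)},\qquad U_0(A)=e^{z/2}\frac{\sinh\nu A}{\sinh\nu(A+z)} .
\]
Here $U_1$ is the Laplace transform of the exit time from $(-z,A)$ under drift $1/2$, restricted to exit at $A$. Likewise $U_0$ is the transform under drift $-1/2$, restricted to exit at $-z$. By independence,
\[
\E_J\Big[e^{-\lambda\sum_{l\notin J}\sigma_l};\ \max_{l\notin J}M_l<A\Big]=U_0(A)^N .
\]
The event $G^*=J$ says that every path in $J$ reaches $\max_{l\notin J}M_l$ before $-z$. Therefore
\[
\E_J\big[e^{-\lambda\sum_l\zeta_l};\,G^*=J\big]=N\int_0^\infty U_1(A)^{s-1}\,U_0(A)^{n-s}\,U_0'(A)\,dA ,
\]
where $U_0'(A)=\nu e^{z/2}\sinh(\nu z)/\sinh^2\nu(A+z)$. By (\ref{eq:conv}) and dominated convergence, the right side of (\ref{eq:discrete}) tends to
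\[
\binom ns^{-1}+\nu s(n-s)\int_0^\infty\!\!\int_0^\infty e^{[(s-1)A+(n-s-1)z]/2}\,\frac{\sinh^{n-s}(\nu A)\,\sinh^s(\nu z)}{\sinh^{n+1}\nu(A+z)}\,dA\,dz .
\]
Substituting $x=\nu A$ and $y=\nu z$ gives the right side of (\ref{eq:laplace}). By the continuity theorem for Laplace transforms \cite[Sec.~XIII.1]{Feller}, this is the transform of a measure with distribution function $F$, and $F_h\to F$ at its continuity points.

\emph{Step 4: arbitrary procedures.} Replacing final samples of total precision $\epsilon$ by simulated null samples changes the law of an experiment by at most $\epsilon/2$ in Kullback--Leibler divergence. Pinsker's inequality and Thm.~\ref{thm:opt}(i) therefore give
\[
0\le F_h(\tau+\epsilon)-F_h(\tau)\le\sqrt{\epsilon+h}.
\]
Hence $F$ is continuous on $(0,\infty)$, and $F_h(\tau)\to F(\tau)$ for every $\tau>0$. By Thm.~\ref{thm:opt}(iii), the worst-case success probability of Boundary Sampling is $F_h(\tau)$. So the supremum in the theorem is at least $F(\tau)$.

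Conversely, take any procedure and any $\delta>0$, and let all nonzero means equal one. Choose $K$ so that, for each $\S$, more than $K$ measurements are used with probability at most $\delta$. A measurement of precision $\gamma$ can be simulated by averaging $\lceil\gamma/h\rceil$ samples of precision $h$ and adding independent Gaussian noise. Simulating at most $K$ measurements in this way uses total precision at most $\tau+Kh$. By Thm.~\ref{thm:opt}(i), the success probability of the procedure, averaged over $\S$, is at most $F_h(\tau+Kh)+\delta$. Letting $h\to0$ and then $\delta\to0$ bounds it by $F(\tau)$.
\end{proof}

\end{document}
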